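\documentclass[11pt]{article}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DontPrintSemicolon
\SetArgSty{textup}

\title{Approximating Steiner and Prize-Collecting Cut LPs in\\ Nearly Linear Work and Polylogarithmic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
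\maketitle

\begin{abstract}
We give a deterministic parallel approximation scheme for the rooted cut LP, in which every vertex has its own connectivity requirement and may pay a penalty for the part that is not met. On a graph with $m$ edges and polynomially bounded integer data, it returns a feasible $(1+\eps)$-approximate solution in $m\cdot\poly(\log m,1/\eps)$ work and $\poly(\log m,1/\eps)$ depth. The LP contains the Held--Karp bound for Subset TSP, the standard relaxations of Prize-Collecting TSP and Prize-Collecting Steiner Tree, and the survivable network LP of Goemans and Bertsimas. To our knowledge, none of these had a nearly linear time approximation scheme, even a sequential one. For the ordinary Held--Karp bound, we obtain a deterministic counterpart of the theorem of Koh, Weinstein and Yingchareonthawornchai.

The earlier nearly linear algorithms depend on the fact that a graph has few near-minimum global cuts. With Steiner vertices, there can be exponentially many tight constraints. We replace the cut constraints by polylogarithmically many single-commodity flow tests. Passing the tests implies feasibility, and the Lov\'asz--Cherkassky theorem shows that an optimal solution almost passes them. The resulting algorithm reduces the LP to approximate transshipment and never computes a minimum cut.
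\end{abstract}

\tableofcontents

\section{Introduction}

In the metric Traveling Salesman Problem (TSP), we are given a graph with edge costs and must find a cheapest closed walk through all vertices. Many routing and network design problems treat the vertices less evenly. In \emph{Subset TSP}, only a given set of terminals must be visited. In \emph{Prize-Collecting TSP}, any vertex may be skipped at a price. In \emph{survivable network design}, different vertices need different amounts of connectivity.

One linear program (LP) underlies all of these problems. Let $G=(V,E)$ be a connected undirected graph with $n$ vertices, $m$ edges, edge costs $c_e>0$ and a root $o$. Write $V':=V\setminus\{o\}$. Every $v\in V'$ has a requirement $r_v\geq 0$ and a penalty $p_v>0$ per unit of unmet requirement. We allow $p_v=\infty$, which forces $z_v=0$ below. The \emph{Rooted Cut LP} is
\begin{equation}\label{lp:main}
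\begin{aligned}
\OPT:=\min\;\; & c^\top x+p^\top z\\
\text{s.t.}\;\; & x(\delta(S))+z_v\geq r_v \qquad \forall\, v\in S\subseteq V'\\
& x\geq 0,\quad z\geq 0.
\end{aligned}
\end{equation}

\paragraph{Importance of Solving the Rooted Cut LP.}
Three special cases are classical.
\begin{itemize}
\item \emph{Subset TSP.} Let $o$ be a terminal, let $r_v=2$ on the other terminals and $r_v=0$ elsewhere, and let $p=\infty$. By the parsimonious property of Goemans and Bertsimas~\cite{GB93}, $\OPT$ is the Held--Karp bound~\cite{HK70} of the shortest-path metric on the terminals. An optimal tour costs at most $\frac32\OPT$~\cite{Wol80}.
\item \emph{Prize-Collecting TSP.} Let $r=2$, and let $p_v$ be half the price of skipping $v$. By the same property, $\OPT$ is the value of the standard relaxation, which goes back to Bienstock et al.~\cite{BGSW93}. Its integrality gap is at most $1.599$~\cite{BKN24}. With $r=1$, we get the cut relaxation of Prize-Collecting Steiner Tree.
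\item \emph{Survivable networks with vertex types.} Every vertex $v$ has a type $r_v$, and every pair $u,v$ needs $\min\{r_u,r_v\}$ edge-disjoint paths~\cite{GB93}. Choosing a root of maximum type and $p=\infty$ gives~\eqref{lp:main}. If each edge can be bought only once, we add the upper bounds $x_e\leq 1$. Both versions have integrality gap at most $2$~\cite{Jai01}.
\end{itemize}

\paragraph{Fast Algorithms for Cut LPs.}
Nearly linear algorithms are known in the \emph{spanning case}, where all requirements are equal and all penalties are infinite. Chekuri and Quanrud~\cite{CQ17} gave a randomized $(1+\eps)$-approximation in $\tilde O(m/\eps^2)$ time, which Chalermsook et al.~\cite{CHN22} extended to upper bounds. Koh, Weinstein and Yingchareonthawornchai~\cite{KWY25} parallelized both results, with $\tilde O(m/\eps^4)$ work and $\tilde O(1/\eps^4)$ depth. Their algorithms are also randomized. Outside the spanning case, the approximation schemes that we know of~\cite{GK02,GK07,FKPS16} are sequential and have running time bounds that are at least quadratic.

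We obtain nearly linear work and polylogarithmic depth for the whole of~\eqref{lp:main}, without randomness. Throughout, all finite input numbers are integers bounded by $m^{O(1)}$.

\begin{theorem}[Main]\label{thm:main}
For every $0<\eps\leq 1/2$, there is a deterministic parallel algorithm that computes a feasible solution to the Rooted Cut LP of cost at most $(1+\eps)\OPT$. It uses $m\cdot\poly(\log m,1/\eps)$ work and $\poly(\log m,1/\eps)$ depth.
\end{theorem}

These bounds hold for any number of terminals and any number of distinct requirements. Together with the integrality gaps above, the theorem gives the following estimates.

\begin{corollary}
Within the same bounds, one can deterministically estimate the optimal cost of Subset TSP within a factor $3/2+\eps$, and that of Prize-Collecting TSP within a factor $1.599+\eps$.
\end{corollary}

A Lagrangian reduction lets us add upper bounds while keeping the solution exactly feasible. This covers the LP for the $k$-edge-connected Steiner subgraph problem.

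\begin{theorem}\label{thm:cap}
Consider~\eqref{lp:main} with $p=\infty$ and the additional constraints $x_e\leq 1$ for all $e\in E$. Suppose that it is feasible, and let $k:=\max_v r_v$. For every $0<\eps\leq 1/2$, a feasible $(1+\eps)$-approximate solution can be computed deterministically in $m\cdot\poly(k,\log m,1/\eps)$ work and $\poly(k,\log m,1/\eps)$ depth.
\end{theorem}

\paragraph{Limitations.}
The polynomials above have large degree, and in the spanning case the randomized algorithms of~\cite{KWY25} have a much better dependence on $\eps$ and $k$. We compute fractional solutions and do not round them. We also do not handle arbitrary pairwise requirements with no common root, as in Steiner Forest.

\subsection{The MWU Framework and Steiner Cuts}

The algorithms of~\cite{CQ17,CHN22,KWY25} apply the multiplicative weights update (MWU) method~\cite{PST95,GK07,AHK12} to the dual problem of packing cuts. They repeatedly raise the edge weights on near-minimum cuts. Their efficiency comes from a theorem of Karger~\cite{Kar00}: there are $O(\log n)$ spanning trees such that each near-minimum global cut crosses one of them at most twice. The core-sequences of~\cite{KWY25} are selected from these cuts.

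This description is lost once there are Steiner vertices. Join two terminals by $t$ disjoint paths with $t$ edges each. Under uniform weights there are $t^t$ minimum cuts between the terminals, while a spanning tree describes only $O(n^2)$ cuts.

Penalties create a second difficulty. The LP now chooses how much connectivity each vertex receives, and one long edge may be worth buying only because of many small penalties combined. So we cannot reason about a sparse sample of the vertices as if the others were absent.

\subsection{Our Approach}

\paragraph{Repair or Separate.}
We run MWU with a weak oracle. It does not have to decide feasibility or to find a violated constraint of the LP. It only has to repair the current point cheaply, or separate it from an optimal solution.

\begin{definition}\label{def:oracle}
Let $P\subseteq\R^N_{\geq0}$ and $a\in\R^N_{>0}$, and fix a minimizer $y^*$ of $a^\top y$ over $P$. An \emph{$(\eps,\sigma)$-oracle} takes $y\in\R^N_{\geq0}$ and returns either a \emph{repair} $y'\in P$ or a \emph{direction} $\ell$ with $0\leq\ell\leq a$. Whenever $K:=a^\top y$ is at least $a^\top y^*$, the output must satisfy
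\[
a^\top y'\leq(1+\eps)K\qquad\text{or}\qquad \ell^\top(y^*-y)\geq\sigma K,
\]
respectively. We call $\ell^\top(y^*-y)$ the \emph{gain} of the direction.
\end{definition}

\begin{theorem}[MWU with Repairs]\label{thm:mwu}
Given $K\geq a^\top y^*>0$, a point of $P$ of cost at most $(1+\eps)K$ can be found with at most $1+4\ln(N)/\sigma^2$ calls to an $(\eps,\sigma)$-oracle. Each call adds $O(N)$ work and $O(\log N)$ depth.
\end{theorem}

This is a standard regret argument. The substance of the paper is the oracle.

\begin{theorem}\label{thm:oracle}
For $0<\eps\leq1/2$, the Rooted Cut LP with finite penalties has a deterministic $(5\eps,\sigma)$-oracle with $1/\sigma=\poly(\log m,1/\eps)$. A call uses $m\cdot\poly(\log m,1/\eps)$ work and $\poly(\log m,1/\eps)$ depth.
\end{theorem}

\paragraph{Certifying All Cuts with a Few Flows.}
Suppose first that there are no penalties and that a set $Q$ of terminals must be $q$-connected. Split $Q$ into a small set $A$ of sources and a set $B$ of sinks that contains the root. If all sources can simultaneously send $q$ units to $B$, then every cut that separates a source from $B$ is large enough. We can therefore delete $A$ from $Q$ and continue. When $A$ is about a $1/L$ fraction of $Q$, a sequence of $O(L\log n)$ such flow tests certifies every cut.

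A feasible solution need not pass these tests, since the sources compete for capacity. However, by the Lov\'asz--Cherkassky theorem, an optimal solution $x^*$ supports a multiflow in which every terminal exchanges at least $q$ units with the others. The only paths that fail to serve a source are those joining two sources, and a given path does so with probability about $1/L^2$. Hence $x^*$ passes a typical test after a repair of cost about $\OPT/L^2$, while there are only $O(L\log n)$ tests. The algorithm exploits this gap between $L^2$ and $L$. If the current point does about as well as $x^*$ on the tests, then all its repairs together are cheap. Otherwise, the dual solutions of the flow problems separate it from $x^*$. The argument involves only pairs of terminals, so a small explicit family of source sets can replace the random choice.

\paragraph{Handling Penalties.}
With penalties, the optimum may decline to connect a particular source $v$. A direction that accounts for this through $z_v$ alone may put far more than $p_v$ on that coordinate. We spread this weight over a group of vertices very close to $v$ whose total penalty is large. In the analysis, we move $v$ to the best-connected member of its group. Some vertices have no such group at some distance scale. We show that the optimum saves little by connecting them, so they can be dealt with separately.

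\paragraph{Solving the Flow Tests.}
A test is a minimum-cost flow problem in which the current capacities are free and further capacity can be bought. We need it only up to an additive error that is a small fraction of the total budget. At this accuracy, a few Frank--Wolfe steps reduce it to uncapacitated transshipment, which has a deterministic nearly linear work algorithm~\cite{RGH22}.

\subsection{Related Work}

Garg and Khandekar~\cite{GK02} gave approximation schemes for fractional Steiner Forest and related problems, and Feldmann, K\"onemann, Pashkovich and Sanit\`a~\cite{FKPS16} did so for general survivable network design. These algorithms allow arbitrary demand pairs. Dezfuli, Friggstad, Post and Swamy~\cite{DFPS22} avoid solving an LP for prize-collecting walks by directly constructing a tree that is at least as cheap. Alipour~\cite{Ali26} adapted the method of~\cite{KWY25} to semi-streaming, and Azarmehr and Behnezhad~\cite{AB26} study metric TSP in sublinear time.

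Several ingredients of our proof come from earlier work. The interface of Definition~\ref{def:oracle} resembles the round-or-cut method~\cite{CFLP00}. Certifying a minimum cut by flows along an ordering of the vertices appears in Hao and Orlin~\cite{HO94}. Li and Panigrahi~\cite{LP20} reduce minimum cut to polylogarithmically many maximum flows by isolating terminals and repeatedly thinning the terminal set. Our source sets are based on the codes of Kautz and Singleton~\cite{KS64}, and Lemma~\ref{lem:poor} is a moat argument in the spirit of~\cite{GW95}. The parallel distance tools~\cite{RGH22,REGH22} grew out of the work of Sherman~\cite{She17}, Li~\cite{Li20}, and Andoni, Stein and Zhong~\cite{ASZ20}. Our main new step is Lemma~\ref{lem:key}, which turns flow tests into inequalities that the optimum nearly satisfies.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and states the results that we import. Section~\ref{sec:mwu} proves Theorem~\ref{thm:mwu}. Section~\ref{sec:rooted} constructs the oracle and proves Theorems~\ref{thm:oracle} and~\ref{thm:main}. Section~\ref{sec:cap} adds upper bounds and proves Theorem~\ref{thm:cap}. Appendix~\ref{sec:missing} contains the proof of the regret bound.

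\section{Preliminaries}\label{sec:prelim}

\paragraph{Model of Computation.}
We measure parallel algorithms by their work and depth on a PRAM with unit-cost arithmetic. The notation $\tilde O(\cdot)$ hides factors polylogarithmic in $m$. We assume $1/\eps\leq m$, since otherwise a polynomial-time LP algorithm already meets our bounds. Let $U=m^{O(1)}$ be an upper bound on all costs and requirements.

\paragraph{Graphs and Cuts.}
For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one endpoint in $S$. For a vector $x$ and a set $X$ of coordinates, $x(X)$ denotes the sum over $X$. Given $x\in\R^E_{\geq0}$ and $v\in V'$, let
\[
\lambda_x(v):=\min\{x(\delta(S)): v\in S\subseteq V'\}.
\]
The constraints of~\eqref{lp:main} say that $\lambda_x(v)+z_v\geq r_v$ for all $v\in V'$. Distances $\dist(\cdot,\cdot)$, balls and diameters refer to the lengths $c$ in $G$.

The next theorem is used only in the analysis. We state its fractional form.

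\begin{theorem}[Lov\'asz~\cite{Lov76}, Cherkassky~\cite{Che77}]\label{thm:LC}
Let $x\in\R^E_{\geq0}$ and $T\subseteq V$ with $|T|\geq2$. One can assign nonnegative weights to the paths joining distinct vertices of $T$ so that
\begin{itemize}
\item the paths through each edge $e$ have total weight at most $x_e$, and
\item the paths ending at each $t\in T$ have total weight $\min\{x(\delta(S)):S\cap T=\{t\}\}$.
\end{itemize}
\end{theorem}

\paragraph{Transshipment and Neighborhood Covers.}
Orient the edges arbitrarily. For $\pi\in\R^V$ and $e=(u,v)$, let $(\nabla\pi)_e:=\pi(u)-\pi(v)$. Absolute values of vectors are taken coordinatewise. We call $\pi$ \emph{Lipschitz} if $|\nabla\pi|\leq c$, or equivalently $|\pi(u)-\pi(v)|\leq\dist(u,v)$ for all $u,v$. A flow $f\in\R^E$ \emph{routes} $b\in\R^V$ if $\nabla^\top f=b$, that is, if its net outflow at each vertex $v$ is $b(v)$.

\begin{theorem}[\cite{RGH22}; see also~\cite{Zuz23}]\label{thm:TS}
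For $0<\tau\leq1$, each of the following can be computed deterministically in $\tilde O(m/\tau^2)$ work and $\tilde O(1/\tau^2)$ depth.
\begin{enumerate}
\item Given $b\in\R^V$ with $b(V)=0$: a flow $f$ that routes $b$ and a Lipschitz vector $\phi$ such that $c^\top|f|\leq(1+\tau)\,b^\top\phi$.
\item Given $\emptyset\neq X\subseteq V$: a spanning forest rooted at $X$ in which the path from each vertex $v$ to its root has length at most $(1+\tau)\dist(v,X)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sparse Neighborhood Covers~\cite{REGH22,RGH22}]\label{thm:cover}
There is a parameter $\kappa=\poly(\log m)$, $\kappa\geq1$, such that for every $1\leq s\leq nU$ one can deterministically compute $O(\log m)$ partitions of $V$ into clusters with the following properties. Every cluster has diameter at most $\kappa s$, and every ball of radius $s$ is contained in some cluster. The computation uses $\tilde O(m)$ work and $\tilde O(1)$ depth.
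\end{theorem}

\section{MWU with Repairs}\label{sec:mwu}

We use the following form of the regret bound~\cite{AHK12}, proved in Appendix~\ref{sec:missing}.

\begin{lemma}\label{lem:regret}
Let $\eta>0$ and $u^{(1)},\dots,u^{(T)}\in[0,1]^N$. Define $w^{(1)}_j:=1$, $w^{(t+1)}_j:=w^{(t)}_j(1+\eta u^{(t)}_j)$ and $\mu^{(t)}:=w^{(t)}/\|w^{(t)}\|_1$. Then
\[
\max_{j\in[N]}\sum_{t=1}^T u^{(t)}_j\leq\sum_{t=1}^T(\mu^{(t)})^\top u^{(t)}+\eta T+\frac{\ln N}{\eta}.
\]
\end{lemma}

Algorithm~\ref{alg:mwu} divides the budget $K$ among the variables in proportion to their weights.

\begin{algorithm}[htb]
\caption{\textsc{RepairOrSeparate}$(K)$}\label{alg:mwu}
$w_j\gets1$ for all $j\in[N]$\;
\For{$t=1,\dots,1+\lfloor4\ln(N)/\sigma^2\rfloor$}{
  $y_j\gets Kw_j/(a_j\|w\|_1)$ for all $j\in[N]$\;
  Call the oracle on $y$\;
  \lIf{it returns a repair $y'$}{\Return $y'$}
  Let $\ell$ be the returned direction, and set $w_j\gets w_j\bigl(1+\frac\sigma2\cdot\frac{\ell_j}{a_j}\bigr)$ for all $j\in[N]$\;
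}
\Return failure\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:mwu}]
Every query has cost exactly $K$. Suppose that the first $T$ queries $y^{(1)},\dots,y^{(T)}$ receive directions $\ell^{(1)},\dots,\ell^{(T)}$. Apply Lemma~\ref{lem:regret} with $u^{(t)}_j:=\ell^{(t)}_j/a_j$ and $\eta:=\sigma/2$. Since $a^\top y^*\leq K$ and $(\ell^{(t)})^\top y^{(t)}=K(\mu^{(t)})^\top u^{(t)}$,
\[
\sum_t(\ell^{(t)})^\top y^*\leq K\max_j\sum_t u^{(t)}_j\leq\sum_t(\ell^{(t)})^\top y^{(t)}+K\left(\frac{\sigma T}{2}+\frac{2\ln N}{\sigma}\right).
\]
Each direction has gain at least $\sigma K$, so $T\leq4\ln(N)/\sigma^2$. Thus Algorithm~\ref{alg:mwu} obtains a repair, which costs at most $(1+\eps)K$.
\end{proof}

\section{Approximating the Rooted Cut LP}\label{sec:rooted}

We apply the framework with $y=(x,z)$ and $a=(c,p)$. Let us first see that the oracle suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:oracle}]
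Replace each infinite penalty by $nU$. This does not increase the optimum. Conversely, given a solution to the modified LP, we can set $z_v$ to zero for each such $v$ and add $z_v$ units of capacity along the path from $v$ to $o$ in a fixed spanning tree. This preserves feasibility and does not increase the cost. It is done for all these vertices at once by computing subtree sums. So we may assume that the penalties are finite.

We may also assume that some $r_v\geq1$. Then $1\leq\OPT\leq nU^2$, where the upper bound comes from $U$ copies of a spanning tree. Run Algorithm~\ref{alg:mwu} in parallel for all powers $K$ of $1+\eps$ in $[1,(1+\eps)nU^2]$, and output the cheapest repair found. All repairs are feasible. One value of $K$ lies in $[\OPT,(1+\eps)\OPT]$, and its run returns a solution of cost at most $(1+5\eps)(1+\eps)\OPT$. Rescaling $\eps$ finishes the proof.
\end{proof}

The rest of this section proves Theorem~\ref{thm:oracle}. Fix an optimal solution $(x^*,z^*)$ and a query $(x,z)$, and let $K:=c^\top x+p^\top z$. The bounds on costs and gains assume $K\geq\OPT$. Feasibility, the inequalities $0\leq\ell\leq a$, and the work and depth bounds will not use this assumption.

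\subsection{The Oracle}

\paragraph{Levels.}
Call $v\in V'$ \emph{idle} if $r_v-z_v\leq\eps r_v$. Every other vertex satisfies $\eps<r_v-z_v\leq U$. Let $H$ be the number of values $q=\eps(1+\eps)^j$ with $j\in\mathbb Z_{\geq0}$ and $q\leq U$. For each of them, the \emph{level} $R_q$ consists of the non-idle vertices $v$ with
\begin{equation}\label{eq:level}
q\leq r_v-z_v<(1+\eps)q.
\end{equation}
The levels partition the non-idle vertices.

\paragraph{Parameters.}
A \emph{scale} is a power of two in $[1,nU]$. Apply Theorem~\ref{thm:cover} at every scale, and let $J$ be the total number of partitions. Let $d:=\lceil\log_2n\rceil+1$, and let $L$ be the smallest prime that is at least $72Hd^2/\eps$. Set
\begin{equation}\label{eq:param}
\Lambda:=\frac{4JH}{\eps},\qquad\gamma:=\frac{d}{L^2},\qquad\beta:=\frac{\gamma}{2\kappa\Lambda},\qquad\sigma:=\beta\gamma.
\end{equation}
All these numbers and their reciprocals are at most $\poly(\log m,1/\eps)$. Note that $\gamma\leq1/8$, $\beta\leq1$ and $\sigma\leq\eps/(2H)$.

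\begin{definition}
Fix a level $R=R_q$. A cluster $C$ at scale $s$ is \emph{heavy} if $o\in C$ or $p(C\cap R)\geq s/\Lambda$. A vertex $v\in R$ is \emph{rich} if it belongs to a heavy cluster at every scale. Otherwise it is \emph{poor}.
\end{definition}

The oracle pays the penalties of the poor vertices and connects the rich ones. The next two lemmas say that each of these steps either is cheap or produces a direction.

\begin{lemma}[Poor Vertices]\label{lem:poor}
Let $X$ be the set of poor vertices of a level, and suppose that $\sum_{v\in X}p_v(r_v-z_v)>\eps K/H$. Let $\ell$ equal $p_v$ on the coordinate of $z_v$ for each $v\in X$, and zero elsewhere. Then $\ell$ is a direction with gain at least $\sigma K$.
\end{lemma}

\begin{lemma}[Rich Vertices]\label{lem:rich}
There is an algorithm \textsc{ClearLevel} which, given a level $R_q$, returns either a direction with gain at least $\sigma K$, or a vector $g_q\in\R^E_{\geq0}$ such that $c^\top g_q\leq\eps K/H$ and $\lambda_{x+g_q}(v)\geq q$ for every rich $v\in R_q$. It uses $m\cdot\poly(\log m,1/\eps)$ work and $\poly(\log m,1/\eps)$ depth.
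\end{lemma}

We prove Lemma~\ref{lem:poor} in Section~\ref{sec:poor} and Lemma~\ref{lem:rich} in Sections~\ref{sec:sources}--\ref{sec:flow}.

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Process all levels in parallel. In each level, find the poor vertices by summing penalties over clusters, test the condition of Lemma~\ref{lem:poor}, and run \textsc{ClearLevel}. If any direction is found, return it. Otherwise return
\[
x':=(1+\eps)\Bigl(x+\sum_qg_q\Bigr),\qquad
z'_v:=\begin{cases}r_v&\text{if $v$ is idle or poor,}\\ z_v&\text{if $v$ is rich.}\end{cases}
\]
The constraints of idle and poor vertices hold trivially. A rich vertex $v\in R_q$ has $\lambda_{x'}(v)\geq(1+\eps)q>r_v-z_v$. So $(x',z')$ is feasible.

For an idle vertex, $z'_v\leq z_v/(1-\eps)\leq(1+2\eps)z_v$. The poor vertices add at most $\eps K/H$ per level. Therefore
\[
c^\top x'+p^\top z'\leq(1+2\eps)K+\eps K+(1+\eps)\eps K\leq(1+5\eps)K.\qedhere
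\]
\end{proof}

\subsection{Paying for Poor Vertices}\label{sec:poor}

\begin{proof}[Proof of Lemma~\ref{lem:poor}]
For a cluster $C$, let $\vol(C)$ be the sum of $c_ex^*_e$ over the edges with an endpoint in $C$. For each $v\in X$, there is a scale $s$ at which no cluster containing $v$ is heavy. One of these clusters contains the ball of radius $s$ around $v$. Assign $v$ to this cluster $C$, and note that $o\notin C$.

For $0\leq t\leq s$, the ball $S_t$ of radius $t$ around $v$ lies in $C$, so $x^*(\delta(S_t))\geq r_v-z^*_v$. An edge $e$ belongs to $\delta(S_t)$ only if it has an endpoint in $C$, and only for $t$ in an interval of length at most $c_e$. Integrating over $t$ gives $s(r_v-z^*_v)\leq\vol(C)$.

The vertices assigned to $C$ have total penalty less than $s/\Lambda$. Hence they contribute at most $\vol(C)/\Lambda$ to $\sum_{v\in X}p_v(r_v-z^*_v)$. In each of the $J$ partitions, the volumes sum to at most $2c^\top x^*\leq2K$. Thus
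\[
\sum_{v\in X}p_v(r_v-z^*_v)\leq\frac{2JK}{\Lambda}=\frac{\eps K}{2H}.
\]
The gain of $\ell$ is
\[
\sum_{v\in X}p_v(r_v-z_v)-\sum_{v\in X}p_v(r_v-z^*_v)>\frac{\eps K}{2H}\geq\sigma K.\qedhere
\]
\end{proof}

\subsection{Choosing Sources and Groups}\label{sec:sources}

Fix a level $R=R_q$. \textsc{ClearLevel} maintains a set $Q$ consisting of the root and the rich vertices that have not yet been removed. In this subsection and the next, we fix such a set, with $Q':=Q\setminus\{o\}$ nonempty. We begin by finding an approximate nearest neighbor for each vertex.

\begin{lemma}\label{lem:nn}
In $\tilde O(m)$ work and $\tilde O(1)$ depth, we can compute for every $v\in Q'$ a vertex $\nu(v)\in Q\setminus\{v\}$ and a number $D_v$ such that
\begin{equation}\label{eq:nn}
\dist(v,\nu(v))\leq D_v\leq2\dist(v,u)\qquad\forall\,u\in Q\setminus\{v\}.
\end{equation}
\end{lemma}

\begin{proof}
Give the vertices distinct $d$-bit labels. For each bit position and each bit value, let $X$ be the set of vertices of $Q$ with that value in that position. If $X\neq\emptyset$, compute a forest rooted at $X$ using Theorem~\ref{thm:TS} with $\tau=1$. Each $v\in Q'\setminus X$ records its root and the length of the path to it. Let $(\nu(v),D_v)$ be the record of $v$ with the smallest length. Every $u\in Q\setminus\{v\}$ differs from $v$ in some bit, so one of the records has length at most $2\dist(v,u)$.
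\end{proof}

Next we define the source sets. Regard the label of $v$ as the coefficient list of a polynomial $\chi_v$ of degree less than $d$ over $\F_L$. For each index $i=(t,\alpha)\in\F_L^2$, let
\[
A_i:=\{v\in Q':\chi_v(t)=\alpha\text{ and }\chi_{\nu(v)}(t)\neq\alpha\},\qquad B_i:=Q\setminus A_i.
\]
We write $\E_i$ and $\Pr_i$ for averages over the $L^2$ indices. The algorithm enumerates all of them.

\begin{lemma}\label{lem:sources}
The source sets have the following properties.
\begin{enumerate}
\item For every $i$, we have $o\in B_i$, and $\nu(v)\in B_i$ for all $v\in A_i$.
\item $\Pr_i[v\in A_i]\geq1/(2L)$ for every $v\in Q'$.
\item $\Pr_i[u,v\in A_i]\leq\gamma$ for all distinct $u,v\in Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first property holds by definition. Distinct polynomials of degree less than $d$ agree at fewer than $d$ points. So $v$ belongs to at least $L-d\geq L/2$ of the sets, and $u,v$ together belong to at most $d$ of them.
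\end{proof}

Finally, we form the groups. This is where we use that the vertices of $Q'$ are rich.

\begin{lemma}\label{lem:groups}
In $\tilde O(m)$ work and $\tilde O(1)$ depth, we can compute pairwise disjoint sets $\Gamma_v\subseteq R$ for $v\in Q'$ such that
\[
v\in\Gamma_v,\qquad \dist(v,w)\leq\gamma D_v\quad\forall\,w\in\Gamma_v,\qquad p(\Gamma_v)\geq\beta D_v.
\]
\end{lemma}

\begin{proof}
If $\gamma D_v<\kappa$, take $\Gamma_v:=\{v\}$. Then $p(\Gamma_v)\geq1>\gamma D_v/\kappa\geq\beta D_v$.

Otherwise, since $\gamma D_v\leq nU$, there is a scale $s$ with $\kappa s\leq\gamma D_v<2\kappa s$. Let $C$ be a heavy cluster at scale $s$ that contains $v$, and take $\Gamma_v:=C\cap R$. The diameter of $C$ is at most $\gamma D_v$, which is less than $\dist(v,o)$ by~\eqref{eq:nn}. So $o\notin C$, and heaviness gives $p(\Gamma_v)\geq s/\Lambda\geq\beta D_v$.

If the groups of $u\neq v$ intersected, we would have $\dist(u,v)\leq\gamma(D_u+D_v)\leq4\gamma\dist(u,v)$. This is impossible because $\gamma\leq1/8$. Hence the groups have total size at most $n$, and they can be read off the stored partitions.
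\end{proof}

For a vector $\xi\in\R^{V'}$ and $v\in Q'$, we denote the penalty-weighted average of $\xi$ over $\Gamma_v$ by
\[
\bar\xi_v:=\frac{1}{p(\Gamma_v)}\sum_{w\in\Gamma_v}p_w\xi_w.
\]
Since $\Gamma_v\subseteq R_q$, inequality~\eqref{eq:level} gives
\begin{equation}\label{eq:avg}
\bar r_v-\bar z_v\geq q\qquad\forall\,v\in Q'.
\end{equation}

\subsection{An Inequality for the Optimal Solution}

A \emph{potential for $i$} is a Lipschitz vector $\pi\in\R^V_{\geq0}$ that vanishes on $B_i$. By Lemma~\ref{lem:sources} and~\eqref{eq:nn}, it satisfies
\begin{equation}\label{eq:height}
\pi(v)\leq\dist(v,\nu(v))\leq D_v\qquad\forall\,v\in A_i.
\end{equation}
Potentials are the dual solutions of the flow tests. The first inequality below says that, on average, no choice of potentials finds a significant violation in the optimal solution.

\begin{lemma}\label{lem:key}
For each index $i$, let $\pi_i$ be an arbitrary potential for $i$. Then
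\begin{equation}\label{eq:key}
\E_i\Bigl[\sum_{v\in A_i}\pi_i(v)(\bar r_v-\bar z^*_v)-|\nabla\pi_i|^\top x^*\Bigr]\leq16\gamma K.
\end{equation}
Moreover,
\begin{equation}\label{eq:sumD}
q\sum_{v\in Q'}D_v\leq\frac{9K}{\beta}.
\end{equation}
\end{lemma}

\begin{proof}
For $v\in Q'$, let $\hat v$ be a vertex $w\in\Gamma_v$ that maximizes $r_w-z^*_w$. Put $\hat o:=o$ and $D_o:=0$. The vertices $\hat v$, $v\in Q$, are distinct. For distinct $u,v\in Q$, Lemmas~\ref{lem:nn} and~\ref{lem:groups} give
\begin{equation}\label{eq:move}
D_u+D_v\leq4\dist(u,v),\qquad \dist(u,\hat u)+\dist(v,\hat v)\leq4\gamma\dist(u,v).
\end{equation}
In particular, $\dist(\hat u,\hat v)\geq\dist(u,v)/2$.

Apply Theorem~\ref{thm:LC} to the capacities $x^*$ and the set $\{\hat v:v\in Q\}$. The resulting multiflow does not depend on $i$. Let $F_{uv}$ be the total weight of the paths between $\hat u$ and $\hat v$, and let $F_v:=\sum_{u\neq v}F_{uv}$. A cut that isolates $\hat v$ in this set also separates it from $o$. Hence
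\begin{equation}\label{eq:Fv}
F_v\geq\lambda_{x^*}(\hat v)\geq r_{\hat v}-z^*_{\hat v}\geq\bar r_v-\bar z^*_v\qquad\forall\,v\in Q'.
\end{equation}
The paths fit into $x^*$, so their total weighted length is at most $c^\top x^*\leq K$. Summing over unordered pairs in $Q$, we get
\[
M:=\sum_{\{u,v\}}F_{uv}\dist(u,v)\leq2\sum_{\{u,v\}}F_{uv}\dist(\hat u,\hat v)\leq2K.
\]

Fix $i$ and write $\pi=\pi_i$. The sum of $|\nabla\pi|$ along a path is at least the difference of $\pi$ between its ends. Using this, then the Lipschitz property with~\eqref{eq:move}, and then $\pi=0$ on $B_i$,
\begin{align*}
|\nabla\pi|^\top x^*&\geq\sum_{\{u,v\}}F_{uv}\,|\pi(\hat u)-\pi(\hat v)|\\
&\geq\sum_{\{u,v\}}F_{uv}\,|\pi(u)-\pi(v)|-4\gamma M
\;\geq\sum_{v\in A_i,\,u\in B_i}F_{uv}\,\pi(v)-4\gamma M.
\end{align*}
On the other hand, by~\eqref{eq:height} and~\eqref{eq:move},
\begin{align*}
\sum_{v\in A_i}F_v\,\pi(v)&=\sum_{v\in A_i,\,u\in B_i}F_{uv}\,\pi(v)+\sum_{\{u,v\}\subseteq A_i}F_{uv}\bigl(\pi(u)+\pi(v)\bigr)\\
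&\leq\sum_{v\in A_i,\,u\in B_i}F_{uv}\,\pi(v)+4\sum_{\{u,v\}\subseteq A_i}F_{uv}\dist(u,v).
\end{align*}
Combining the two bounds with~\eqref{eq:Fv} and $\pi\geq0$ yields
\[
\sum_{v\in A_i}\pi(v)(\bar r_v-\bar z^*_v)-|\nabla\pi|^\top x^*\leq4\gamma M+4\sum_{\{u,v\}\subseteq A_i}F_{uv}\dist(u,v).
\]
The right-hand side does not involve $\pi$. By Lemma~\ref{lem:sources}, its average over $i$ is at most $8\gamma M\leq16\gamma K$. This proves~\eqref{eq:key}.

For~\eqref{eq:sumD}, note that $q\leq\bar r_v\leq F_v+\bar z^*_v$ by~\eqref{eq:avg} and~\eqref{eq:Fv}. We have
\[
\sum_{v\in Q'}D_vF_v=\sum_{\{u,v\}}F_{uv}(D_u+D_v)\leq4M\leq8K.
\]
Since the groups are disjoint and $D_v\leq p(\Gamma_v)/\beta$, we also have $\sum_{v\in Q'}D_v\bar z^*_v\leq p^\top z^*/\beta\leq K/\beta$. Adding the two bounds proves~\eqref{eq:sumD}.
\end{proof}

\subsection{Clearing a Level}

For a potential $\pi$ for $i$, define its \emph{value} at the query by
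\[
\val_i(\pi):=q\sum_{v\in A_i}\pi(v)-|\nabla\pi|^\top x.
\]
The following subroutine, constructed in Section~\ref{sec:flow}, repairs one test. It also returns a potential whose value nearly matches the cost of the repair.

\begin{lemma}[Flow Oracle]\label{lem:flow}
Given an index $i$ and $0<\tau\leq1$, we can deterministically compute $g\in\R^E_{\geq0}$ and a potential $\pi$ for $i$ such that
\begin{enumerate}
\item $(x+g)(\delta(S))\geq q\,|S\cap A_i|$ for every $S\subseteq V\setminus B_i$;
\item $c^\top g\leq\val_i(\pi)+3\tau W$, where $W:=c^\top x+q\sum_{v\in Q'}D_v$.
\end{enumerate}
The computation uses $\tilde O(m/\tau^5)$ work and $\tilde O(1/\tau^5)$ depth.
\end{lemma}

We always take $\tau:=\sigma/30$. By~\eqref{eq:sumD}, we have $W\leq10K/\beta$, so the second guarantee becomes
\begin{equation}\label{eq:gap}
c^\top g\leq\val_i(\pi)+\gamma K.
\end{equation}
Given potentials $\pi_i$ for all $i$, we define a vector $\ell=(\ell^x,\ell^z)$ by
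\begin{equation}\label{eq:direction}
\ell^x:=\beta\,\E_i|\nabla\pi_i|,\qquad
\ell^z_w:=\beta\,\frac{p_w}{p(\Gamma_v)}\,\E_i[\pi_i(v)]\quad\text{for }v\in Q',\ w\in\Gamma_v,
\end{equation}
and $\ell^z_w:=0$ outside the groups. The procedure is given in Algorithm~\ref{alg:level}.

\begin{algorithm}[htb]
\caption{\textsc{ClearLevel}$(R_q)$}\label{alg:level}
$Q\gets\{o\}\cup\{v\in R_q:v\text{ is rich}\}$,\quad $g_q\gets0$\;
\While{$Q\neq\{o\}$}{
  Compute the numbers $D_v$, the source sets $A_i$ and the groups $\Gamma_v$ for $Q$\;
  For all $i\in\F_L^2$ in parallel, obtain $(g^{(i)},\pi_i)$ from Lemma~\ref{lem:flow}\;
  \lIf{$\E_i[\val_i(\pi_i)]>17\gamma K$}{\Return the vector $\ell$ of~\eqref{eq:direction}}
  Among the indices $i$ with $|A_i|\geq|Q'|/(4L)$, choose one minimizing $c^\top g^{(i)}/|A_i|$\;
  $g_q\gets g_q+g^{(i)}$,\quad $Q\gets Q\setminus A_i$\;
}
\Return $g_q$\;
\end{algorithm}

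\begin{proof}[Proof of Lemma~\ref{lem:rich}]
We bound the running time and then examine the two possible outputs.

\paragraph{Running Time.}
Consider a round with $h:=|Q'|$. Call $i$ \emph{large} if $|A_i|\geq h/(4L)$. Lemma~\ref{lem:sources} gives $\E_i|A_i|\geq h/(2L)$, and the other indices contribute less than $h/(4L)$ to this average. Therefore
\begin{equation}\label{eq:large}
\E_i\bigl[\,|A_i|\cdot\mathbf 1[i\text{ is large}]\,\bigr]\geq\frac{h}{4L}.
\end{equation}
In particular, a large index exists. Every completed round removes at least a $1/(4L)$ fraction of $Q'$, so there are $O(L\log n)$ rounds. Each makes $L^2$ parallel calls to the flow oracle. The work and depth bounds follow from~\eqref{eq:param}.

\paragraph{A Direction Is Returned.}
We have $0\leq\ell^x\leq c$ because the potentials are Lipschitz and $\beta\leq1$. A vertex $v\in Q'$ has $\pi_i(v)=0$ if $v\notin A_i$, and $\pi_i(v)\leq D_v\leq p(\Gamma_v)/\beta$ otherwise. Hence $0\leq\ell^z\leq p$.

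Let $Y:=\E_i\bigl[\sum_{v\in A_i}\pi_i(v)\bar r_v\bigr]$. By~\eqref{eq:key},
\[
\frac1\beta\,\ell^\top(x^*,z^*)=\E_i\Bigl[|\nabla\pi_i|^\top x^*+\sum_{v\in A_i}\pi_i(v)\bar z^*_v\Bigr]\geq Y-16\gamma K.
\]
By~\eqref{eq:avg}, we have $\bar z_v\leq\bar r_v-q$, so
\[
\frac1\beta\,\ell^\top(x,z)=\E_i\Bigl[|\nabla\pi_i|^\top x+\sum_{v\in A_i}\pi_i(v)\bar z_v\Bigr]\leq Y-\E_i[\val_i(\pi_i)]<Y-17\gamma K.
\]
The gain is therefore at least $\beta\gamma K=\sigma K$.

\paragraph{The Vector $g_q$ Is Returned.}
Let $S\subseteq V'$ contain a rich vertex of $R_q$. Consider the last round that removes a vertex of $S$ from $Q$, and let $i$ be the index chosen in that round. Then $S\cap A_i\neq\emptyset$. Every vertex of $B_i$ is the root or is removed later, so $S\cap B_i=\emptyset$. Lemma~\ref{lem:flow} gives $(x+g_q)(\delta(S))\geq q$, as required.

It remains to bound the cost. In every round, the test failed to produce a direction, so $\E_i[c^\top g^{(i)}]\leq18\gamma K$ by~\eqref{eq:gap}. Comparing with~\eqref{eq:large}, the chosen index satisfies
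\[
c^\top g^{(i)}\leq72\gamma LK\cdot\frac{|A_i|}{h}\leq72\gamma LK\sum_{j=h-|A_i|+1}^{h}\frac1j.
\]
The ranges of $j$ in different rounds are disjoint. Since $1+\ln n\leq d$,
\[
c^\top g_q\leq72\gamma LKd=\frac{72d^2K}{L}\leq\frac{\eps K}{H}.\qedhere
\]
\end{proof}

\subsection{The Flow Oracle}\label{sec:flow}

We maximize a smoothed version of $\val_i$ by the method of Frank and Wolfe~\cite{FW56}. Its linear subproblem is the dual of transshipment, and the primal solution of the last subproblem supplies the repair.

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Contract $B_i$ to a single vertex, which we call $o$, and delete loops. The deleted edges will receive $g_e=0$. Let $b$ equal $q$ on $A_i$, $-q|A_i|$ at $o$, and zero elsewhere. Let $\mathcal L$ be the convex set of Lipschitz vectors that vanish at $o$. As in~\eqref{eq:height},
\begin{equation}\label{eq:bpi}
b^\top\pi=q\sum_{v\in A_i}\pi(v)\leq q\sum_{v\in Q'}D_v\qquad\forall\,\pi\in\mathcal L.
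\end{equation}

Define $\psi(t):=t^2/(2\tau)$ for $|t|\leq\tau$, and $\psi(t):=|t|-\tau/2$ otherwise. Then $\psi\geq0$, $|\psi'|\leq1$ and $t\psi'(t)\geq|t|-\tau$. Moreover, $|\psi'(t)-\psi'(t')|\leq|t-t'|/\tau$ for all $t,t'$. Let
\[
\Phi(\pi):=b^\top\pi-\sum_ex_ec_e\,\psi\bigl((\nabla\pi)_e/c_e\bigr).
\]
We have $\Phi(0)=0$, and $\Phi\leq W$ on $\mathcal L$ by~\eqref{eq:bpi}.

\paragraph{Algorithm.}
Start with $\pi=0$ and repeat the following steps.
\begin{enumerate}
\item Set $f_e:=x_e\,\psi'((\nabla\pi)_e/c_e)$ and $b':=b-\nabla^\top f$. Then $|f|\leq x$, the entries of $b'$ sum to zero, and $b'$ is the gradient of $\Phi$ at $\pi$.
\item Use Theorem~\ref{thm:TS} to find a flow $f'$ that routes $b'$ and a Lipschitz vector $\phi$ with $c^\top|f'|\leq(1+\tau)\,b'^\top\phi$. Subtract a constant from $\phi$ so that $\phi\in\mathcal L$.
\item If $b'^\top(\phi-\pi)\leq\tau W$, stop and return $g:=|f'|$ and $\max\{\pi,0\}$. Otherwise, replace $\pi$ by $\pi+\theta(\phi-\pi)$, where $\theta:=\tau^2/4$.
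\end{enumerate}

\paragraph{Correctness.}
At termination, $f+f'$ routes $b$ and $|f+f'|\leq x+g$. This gives the first guarantee. For the second, \eqref{eq:bpi} implies $b'^\top\phi=b^\top\phi-f^\top\nabla\phi\leq W$. Hence
\[
c^\top g\leq b'^\top\phi+\tau W\leq b'^\top\pi+2\tau W=b^\top\pi-f^\top\nabla\pi+2\tau W.
\]
The inequality $t\psi'(t)\geq|t|-\tau$ gives $f^\top\nabla\pi\geq|\nabla\pi|^\top x-\tau c^\top x$. So
\[
c^\top g\leq b^\top\pi-|\nabla\pi|^\top x+3\tau W.
\]
Replacing $\pi$ by $\max\{\pi,0\}$ does not decrease $b^\top\pi$ and does not increase any entry of $|\nabla\pi|$. After undoing the contraction, it is a potential for $i$.

\paragraph{Running Time.}
An update keeps $\pi$ in $\mathcal L$ and changes each $(\nabla\pi)_e/c_e$ by at most $2\theta$. By the smoothness of $\psi$, it increases $\Phi$ by at least
\[
\theta\tau W-\frac{(2\theta)^2}{2\tau}\,c^\top x\geq\frac{\tau^3W}{4}-\frac{\tau^3W}{8}=\frac{\tau^3W}{8}.
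\]
Since $W>0$, there are at most $8/\tau^3$ updates. Each iteration uses $\tilde O(m/\tau^2)$ work and $\tilde O(1/\tau^2)$ depth.
\end{proof}

\section{Approximating the LP with Upper Bounds}\label{sec:cap}

We now prove Theorem~\ref{thm:cap}. Following Plotkin, Shmoys and Tardos~\cite{PST95}, we move the upper bounds into the objective. This gives a solution that violates them slightly. We then use the integrality of the requirements to remove the violation.

Let $x^*$ be optimal for the LP with upper bounds. We may assume $k\geq1$. Feasibility implies $k\leq m$, and we have $1\leq c^\top x^*\leq mU$. Put $\zeta:=\eps/(12k)$.

\begin{lemma}\label{lem:lagrange}
Given $K\geq1$, we can use $O(\log(m+1)/\zeta^4)$ calls to Theorem~\ref{thm:main}, each with accuracy $\zeta$, to compute $\tilde x\geq0$ with $\lambda_{\tilde x}(v)\geq r_v$ for all $v\in V'$. If $K\geq c^\top x^*$, then $c^\top\tilde x\leq(1+6\zeta)K$ and $\tilde x_e\leq1+6\zeta$ for all $e\in E$.
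\end{lemma}

\begin{proof}
Define the loads $h_e(x):=x_e$ for $e\in E$ and $h_0(x):=c^\top x/K$. We use the weights of Lemma~\ref{lem:regret} on the index set $E\cup\{0\}$. Let $\mu$ be the current distribution. Let $c'_e$ be the number
\[
\mu_e+(\mu_0+\zeta)\,c_e/K
\]
rounded up to a multiple of $\zeta/m$. After scaling, these are positive integers of polynomial size. Apply Theorem~\ref{thm:main} with costs $c'$, infinite penalties and no upper bounds. Reduce every entry of the solution that exceeds $k$ to $k$, which preserves the cut constraints. Call the result $x$. Update the weights with $u_j:=\min\{1,h_j(x)/\omega\}$, where $\omega:=2/\zeta$ and $\eta:=\zeta/\omega$. Let $\tilde x$ be the average of the solutions from $T:=\lceil\omega^2\ln(m+1)/\zeta^2\rceil$ rounds. It satisfies the cut constraints by convexity.

Suppose that $K\geq c^\top x^*$. In every round, $c'^\top x^*\leq(1-\mu_0)+(\mu_0+\zeta)+\zeta=1+2\zeta$. Therefore
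\[
\sum_j\mu_jh_j(x)+\zeta h_0(x)\leq c'^\top x\leq(1+\zeta)(1+2\zeta)\leq1+4\zeta.
\]
It follows that $h_0(x)\leq\omega$. Also $h_e(x)\leq k\leq\omega$, so $u_j=h_j(x)/\omega$ for every $j$. Multiplying the bound of Lemma~\ref{lem:regret} by $\omega/T$ gives
\[
\max_jh_j(\tilde x)\leq1+4\zeta+\omega\eta+\frac{\omega\ln(m+1)}{\eta T}\leq1+6\zeta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Apply Lemma~\ref{lem:lagrange} in parallel for all powers $K$ of $1+\eps$ in $[1,(1+\eps)mU]$. Among the outputs whose entries are all at most $1+6\zeta$, let $\tilde x$ be the cheapest. Then $c^\top\tilde x\leq(1+\eps)^2c^\top x^*$. Return
\[
x'_e:=\min\{1,(1+\eps)\tilde x_e\}.
\]

To check feasibility, let $v\in S\subseteq V'$, and let $j$ be the number of edges $e\in\delta(S)$ with $x'_e=1$. If $j\geq r_v$, the constraint holds. Otherwise $r_v-j\geq1$ and $j\leq k$. The remaining edges of $\delta(S)$ then have total $\tilde x$-value at least
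\[
r_v-j-6\zeta j\geq(r_v-j)(1-6\zeta k)=(r_v-j)(1-\eps/2).
\]
Their values are multiplied by $1+\eps$, and $(1+\eps)(1-\eps/2)\geq1$. Hence $x'(\delta(S))\geq r_v$. The cost of $x'$ is at most $(1+\eps)^3c^\top x^*$, and rescaling $\eps$ completes the proof.
\end{proof}

\appendix
\section{Missing Proof from Section~\ref{sec:mwu}}\label{sec:missing}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
The update rule gives $\|w^{(t+1)}\|_1=\|w^{(t)}\|_1\bigl(1+\eta(\mu^{(t)})^\top u^{(t)}\bigr)$. Since $\ln(1+s)\leq s$,
\[
\ln\|w^{(T+1)}\|_1\leq\ln N+\eta\sum_{t=1}^T(\mu^{(t)})^\top u^{(t)}.
\]
Since $\ln(1+s)\geq s-s^2$ for $s\geq0$, every $j\in[N]$ satisfies
\[
\ln\|w^{(T+1)}\|_1\geq\ln w^{(T+1)}_j\geq\eta\sum_{t=1}^Tu^{(t)}_j-\eta^2T.
\]
Combining the two inequalities and dividing by $\eta$ proves the lemma.
\end{proof}

\end{document}
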